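\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sw}{\'Swi\c{e}ch}

\begin{document}

\title{On uniqueness of $L^p$-viscosity solutions of Isaacs equations and bilateral obstacle problems with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The comparison principle for $L^p$-viscosity solutions is proved for uniformly elliptic Isaacs equations whose diffusion coefficients belong to $W^{1,m}$ with $m$ slightly smaller than the dimension, or to a corresponding range of fractional Sobolev spaces. Such coefficients need not be continuous or of vanishing mean oscillation. No convexity is assumed, and the lower order coefficients are measurable and unbounded. For merely measurable coefficients, closed sets of small Hausdorff dimension are shown to be removable for the comparison principle. The well-posedness of bilateral obstacle problems follows. An example shows that, for general uniformly elliptic operators, one point of discontinuity can destroy uniqueness.
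\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. We study uniqueness for the bilateral obstacle problem
\begin{equation}\label{eq:obs}
\min\{\max\{F(x,Du,D^2u)-f,\ u-\psi\},\ u-\varphi\}=0\quad\mbox{in }\Omega
\end{equation}
and for the underlying equation
\begin{equation}\label{eq:F}
F(x,Du,D^2u)=f\quad\mbox{in }\Omega,
\end{equation}
where $F$ is uniformly elliptic and discontinuous in $x$. The model is the Isaacs operator
\begin{equation}\label{eq:Isaacs}
F(x,\xi,X)=\inf_{a}\sup_{b}\left\{-\mathrm{Tr}(A^{ab}(x)X)+\langle c^{ab}(x),\xi\rangle-f^{ab}(x)\right\}.
\end{equation}

Koike and Tateyama \cite{KT} proved existence and equi-continuity of $L^p$-viscosity solutions of \eqref{eq:obs} for measurable $F$ with unbounded ingredients. Their solution is the limit of a subsequence of approximations, and they do not address its uniqueness. Some further hypothesis is needed for that: Nadirashvili \cite{Na} showed that uniqueness can fail for linear equations with measurable coefficients when $n\ge3$. See also \cite{Sa99}, and \cite{CPP} for Bellman equations.

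For linear equations, several kinds of discontinuity are known to be harmless. Caffarelli treated a single point. His result was extended to certain countable sets by Cerutti--Escauriaza--Fabes \cite{CEF} and Krylov \cite{Kr92}, and to closed sets of small Hausdorff dimension by Safonov \cite{Sa94}. We refer to \cite{BP} for piecewise constant coefficients. For convex $F$ with small oscillation in $x$, uniqueness follows from $W^{2,p}$ estimates \cite{Caf,CCKS}.

Much less is known without convexity. The method of Ishii--Lions \cite{IL} applies when the $A^{ab}$ are H\"older continuous with exponent larger than $\frac12$. Refinements by Jensen--\Sw\ \cite{JS} and Krylov \cite{Kr14,Kr18} reach exponents slightly below $\frac12$ and allow measurable lower order terms. The results we know for discontinuous $A^{ab}$ in dimension $n\ge3$ require a Cordes condition (e.g. \cite{ST}) or a regular interface (e.g. \cite{SS}). The preprint \cite{Oh} concerns a pointwise notion of solution for operators strictly increasing in $u$, and does not apply to \eqref{eq:F}.

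Our aim is to prove uniqueness for \eqref{eq:Isaacs} with discontinuous $A^{ab}$, in every dimension and for every ellipticity ratio. We find $\eta\in(0,1)$, depending only on the dimension, the ellipticity constants and the integrability exponent of the lower order terms, with the following properties.
\begin{enumerate}
\item[(i)] Comparison holds if $|DA^{ab}|\le\Phi\in L^m_{loc}$ for some $m>n-\frac\eta2$.
\item[(ii)] If the coefficients are measurable and comparison holds outside a closed set $E$ with $\mathcal H^\eta(E)=0$, then it holds across $E$.
\end{enumerate}
The range in (i) goes below the exponent $n$ at which $W^{1,m}$ embeds into VMO. It allows singularities like that of $x/|x|$ at a dense set of points. Assertion (ii) extends Safonov's theorem to nonconvex equations. We do not determine the best value of $\eta$.

Both assertions rest on one estimate (Proposition \ref{prop:one}). It implies that an arbitrary change of the operator on balls of radii $r_i$ moves the maximal and minimal solutions by at most $C\sum r_i^\eta$. The use of the Harnack inequality on annuli around the discontinuities is taken from the linear theory cited above. Here neither Green functions nor superposition are available. We use instead that $v-tu$ satisfies Pucci's inequalities for all $t\ge1$ whenever $u$ and $v$ are \emph{maximal} solutions, even if uniqueness fails, and we increase $t$ from one scale to the next. Multiples of solutions are compared in a related way in \cite{ASS}. This step uses the homogeneity of \eqref{eq:Isaacs} up to the running costs, and Proposition \ref{prop:example} shows that some such structure is necessary.

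Section 2 lists the known tools and states the main results. Maximal and minimal solutions are constructed in Section 3. Section 4 contains the key estimate and the proof of (ii), and Section 5 contains the proof of (i). In Section 6, we treat \eqref{eq:obs} and give the example.

\section{Preliminaries and main results}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $\|X\|$ for the operator norm on the space $S^n$ of symmetric matrices. For fixed $0<\lambda\le\Lambda$, let
$$
\Pu^+(X):=\max\{-\mathrm{Tr}(AX)\ |\ \lambda I\le A\le\Lambda I\},\qquad \Pu^-(X):=-\Pu^+(-X).
$$
We fix exponents
$$
q>n,\qquad p_0<p\le q,\qquad \nu:=2-\frac nq\in(1,2),
$$
where $p_0\in[\frac n2,n)$ is Escauriaza's constant \cite{Es}.

\begin{dfn}[\cite{CCKS}]
A continuous function $u$ is an $L^p$-viscosity subsolution of $G(x,u,Du,D^2u)=0$ if
$$
\mathop{\rm ess\,liminf}_{x\to x_0}G(x,u(x),D\zeta(x),D^2\zeta(x))\le0
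$$
whenever $\zeta\in W^{2,p}_{loc}$ and $u-\zeta$ has a local maximum at $x_0$. Supersolutions are defined symmetrically, and a solution is both.
\end{dfn}

An $L^p$-viscosity subsolution is also an $L^q$-viscosity subsolution. \emph{Unless stated otherwise, sub- and supersolutions are meant in the $L^q$-viscosity sense.}

\begin{dfn}
A function $F:\Omega\times\R^n\times S^n\to\R$, measurable in $x$, is \emph{admissible} if there are nonnegative $\mu,h\in L^q(\Omega)$ such that
\begin{equation}\label{UE}
F(x,\xi,X)-F(x,\xi',Y)\le\Pu^+(X-Y)+\mu(x)|\xi-\xi'|
\end{equation}
and
\begin{equation}\label{H}
|F(x,t\xi,tX)-tF(x,\xi,X)|\le(t-1)h(x)\quad\mbox{for }t\ge1,
\end{equation}
for all values of the arguments.
\end{dfn}

The operator \eqref{eq:Isaacs} is admissible if the control sets are countable, the coefficients are measurable, and
\begin{equation}\label{IsaacsHyp}
\lambda I\le A^{ab}\le\Lambda I,\qquad |c^{ab}|\le\mu,\qquad |f^{ab}|\le h .
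\end{equation}
If $F$ is admissible, so are $-F(x,-\xi,-X)$ and $F-f$ for $f\in L^q(\Omega)$. We extend $\mu$, $h$ and right hand sides by zero outside their domains.

By \eqref{H}, we have $|F(x,0,O)|\le h(x)$, and the limit
$$
F_\infty(x,\xi,X):=\lim_{t\to\infty}t^{-1}F(x,t\xi,tX)
$$
exists. It is positively homogeneous, satisfies \eqref{UE}, and $|F-F_\infty|\le h$. We define the \emph{principal part} of $F$ and its oscillation by
$$
F_0(x,X):=F_\infty(x,0,X),\qquad\theta(x,y):=\sup_{\|X\|\le1}|F_0(x,X)-F_0(y,X)|.
$$
Thus
\begin{equation}\label{F0}
|F(x,\xi,X)-F_0(x,X)|\le\mu(x)|\xi|+h(x).
\end{equation}

\begin{dfn}
$F$ has the \emph{comparison property} in an open set $D\subset\Omega$ if the following holds for every $f\in L^q(\Omega)$ and every open $D'\Subset D$. Whenever $u,v\in C(\ol{D'})$ are a subsolution and a supersolution of $F=f$ in $D'$, the maximum of $u-v$ is attained on $\p D'$.
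\end{dfn}

\subsection{Basic properties}

Set $\Le^\pm[u]:=\Pu^\pm(D^2u)\pm\mu|Du|$. For nonnegative $k\in L^q$, let $S(k;D)$ be the class of functions which are subsolutions of $\Le^-[u]=k$ and supersolutions of $\Le^+[u]=-k$ in $D$. Solutions of $F=0$ belong to $S(h;D)$.

We call a constant \emph{universal} if it depends only on $n,\lambda,\Lambda,q$. We use the following known results.

\begin{enumerate}
\item[(K1)] \emph{ABP maximum principle} \cite{KS07,KS09}. If $D$ is bounded and open, $k\in L^p(D)$, and $u\in C(\ol D)$ is an $L^p$-viscosity subsolution of $\Le^-[u]=k$, then
$$\max_{\ol D}u\le\max_{\p D}u+C\|k^+\|_{L^p(D)}.$$
If $p=q$, $\|\mu\|_{L^q}\le1$ and $D$ lies in a ball of radius $\rho\le4$, then $C$ is a universal multiple of $\rho^\nu$.

\item[(K2)] \emph{Strong solutions} \cite{KS09}. For a ball $B$ and $k\in L^p(B)$, each equation $\Le^\pm[\zeta]=k$ has an a.e.\ solution $\zeta\in C(\ol B)\cap W^{2,p}_{loc}(B)$ vanishing on $\p B$. Strong sub- and supersolutions are $L^p$-viscosity sub- and supersolutions.

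\item[(K3)] \emph{Harnack and H\"older estimates} \cite{KS09,KS12,Si}. Let $\|\mu\|_{L^q}\le1$ and $\rho\le4$. There are universal $C,\e_0>0$ and $\alpha\in(0,1)$ as follows. A nonnegative supersolution $z$ of $\Le^+[z]=0$ in $B_{2\rho}$ satisfies the weak Harnack inequality
$$\|z\|_{L^{\e_0}(B_\rho)}\le C\rho^{n/\e_0}\inf_{B_\rho}z.$$
If $z\in S(k;B_\rho)$, then
$$
\sup_{B_{\rho/2}}z\le C\Big(\inf_{B_{\rho/2}}z+\rho^\nu\|k\|_{L^q}\Big)\quad\mbox{provided }z\ge0,
$$
$$
\mathop{\rm osc}_{B_r}z\le C\Big(\frac r\rho\Big)^\alpha\Big(\sup_{B_\rho}|z|+\rho^\nu\|k\|_{L^q}\Big)\quad\mbox{for }r\le\rho .
$$
If $z\in C(\ol B_1)\cap S(k;B_1)$, then $\|z\|_{C^\alpha(\ol B_1)}\le C(\|z\|_{C^{0,1}(\p B_1)}+\|k\|_{L^q})$.

\item[(K4)] \emph{Stability} \cite[Proposition 9.4]{KS09}. Let $F_j,F$ be admissible with the same $\mu,h$, and let $F_j(x,\cdot,\cdot)\to F(x,\cdot,\cdot)$ for a.e.\ $x$. Then locally uniform limits of solutions of $F_j=0$ solve $F=0$.

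\item[(K5)] \emph{Obstacle problems} \cite[Proposition 2.9, Theorems 2.10 and 2.11]{KT}. Let $F$ be admissible, $f\in L^p(\Omega)$, and $\varphi,\psi\in C(\ol\Omega)$ with $\varphi\le\psi$. Continuous $L^p$-viscosity subsolutions of \eqref{eq:obs} lie below $\psi$, and supersolutions lie above $\varphi$. Suppose that $\Omega$ satisfies a uniform exterior cone condition, and that $g\in C(\p\Omega)$ satisfies $\varphi\le g\le\psi$. Then the $L^p$-viscosity solutions $u\in C(\ol\Omega)$ of \eqref{eq:obs} with $u=g$ on $\p\Omega$ form a nonempty equi-continuous family.
\end{enumerate}

It is immediate from \eqref{UE} that if $u$ is an $L^p$-viscosity subsolution of $F=f$ and $\zeta\in W^{2,p}_{loc}$, then $u+\zeta$ is one of $F=f+\Le^+[\zeta]$. Taking $\Le^+[\zeta]=-k$ in (K2), we obtain the following way of removing small errors.

\begin{lem}\label{lem:error}
Let $k\in L^p(D)$ be nonnegative. Let $u$ be an $L^p$-viscosity subsolution of $F=f+k$ in $D$, and $v$ an $L^p$-viscosity supersolution of $F=f-k$ in $D$. Then there is $\zeta\in C(\ol D)$ with $\max|\zeta|\le C\|k\|_{L^p}$ such that $u+\zeta$ and $v-\zeta$ are an $L^p$-viscosity subsolution and supersolution of $F=f$. Here $C$ depends on $F$ only through the data in \eqref{UE}.
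\end{lem}

We shall verify Pucci's inequalities by means of the next criterion.

\begin{lem}\label{lem:test}
Let $z\in C(D)$ and $k\in L^q(D)$. Suppose that each point of $D$ is the center of arbitrarily small balls $B$ with the following property: $z-\zeta$ attains its maximum over $\ol B$ on $\p B$ whenever $\zeta\in C(\ol B)\cap W^{2,q}_{loc}(B)$ and $\Le^-[\zeta]\ge k$ a.e. Then $z$ is a subsolution of $\Le^-[z]=k$ in $D$.
\end{lem}

\begin{proof}
Otherwise there are such a ball $B$, centered at $x_0$, a function $\zeta_0\in W^{2,q}(B)$ and $\e>0$, such that $\Le^-[\zeta_0]\ge k+\e$ a.e.\ in $B$ and $z-\zeta_0$ attains its maximum over $\ol B$ at $x_0$. Solve $\Le^-[\zeta_1]=-\e$ in $B$ with $\zeta_1=0$ on $\p B$. Then $\zeta_1\le0$ by (K1). Moreover $\zeta_1(x_0)<0$, since otherwise the weak Harnack inequality would give $\zeta_1\equiv0$ near $x_0$. Now $\zeta=\zeta_0+\zeta_1$ violates the assumed property.
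\end{proof}

\subsection{Main results}

In the following statements, $\eta\in(0,1)$ is the universal constant of Proposition \ref{prop:one}. The first theorem requires no regularity of $F$ in $x$.

\begin{thm}\label{thm:remove}
Let $F$ be admissible, and let $E\subset\Omega$ be relatively closed with $\mathcal H^\eta(E)=0$. If $F$ has the comparison property in $\Omega\setminus E$, then it has the comparison property in $\Omega$.
\end{thm}

\begin{thm}\label{thm:Sob}
Let $F$ be admissible. Assume that $0<s<1$ and $1\le m\le2n$ satisfy
\begin{equation}\label{sm}
sm>n-\eta\Big(1-\frac m{2n}\Big),
\end{equation}
and that
\begin{equation}\label{Gag}
\int_{\Omega'}\int_{\Omega'}\frac{\theta(x,y)^m}{|x-y|^{n+sm}}\,dx\,dy<\infty\quad\mbox{for every }\Omega'\Subset\Omega .
\end{equation}
Then $F$ has the comparison property in $\Omega$.
\end{thm}

For $m=2n$, condition \eqref{sm} reads $s>\frac12$, so H\"older continuous coefficients with exponent larger than $\frac12$ are included. For $m<2n$, it permits $sm<n$. By Theorem \ref{thm:remove}, it is enough to assume \eqref{Gag} for $\Omega'\Subset\Omega\setminus E$.

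\begin{cor}\label{cor:Isaacs}
Let $F$ be given by \eqref{eq:Isaacs} and \eqref{IsaacsHyp}, with countable control sets and measurable coefficients. Suppose that $A^{ab}\in W^{1,1}_{loc}(\Omega)$ and $|DA^{ab}|\le\Phi$ for all $a,b$, where $\Phi\in L^m_{loc}(\Omega)$ and $m>n-\frac\eta2$. Then $F$ has the comparison property in $\Omega$.
\end{cor}

These results give the well-posedness of \eqref{eq:obs}.

\begin{thm}\label{thm:obs}
Let $F$ satisfy the hypotheses of Theorem \ref{thm:remove}, Theorem \ref{thm:Sob} or Corollary \ref{cor:Isaacs}, and let $f\in L^p(\Omega)$. Let $\varphi_i\le\psi_i$, $i=1,2$, be continuous on $\ol\Omega$. Let $u\in C(\ol\Omega)$ be an $L^p$-viscosity subsolution of \eqref{eq:obs} with obstacles $\varphi_1,\psi_1$, and $v\in C(\ol\Omega)$ an $L^p$-viscosity supersolution with obstacles $\varphi_2,\psi_2$. Then
\begin{equation}\label{obsEst}
u-v\le\max\Big\{\max_{\p\Omega}(u-v),\ \max_{\ol\Omega}(\varphi_1-\varphi_2),\ \max_{\ol\Omega}(\psi_1-\psi_2)\Big\}\quad\mbox{in }\ol\Omega.
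\end{equation}
In particular, under the assumptions of (K5), problem \eqref{eq:obs} has exactly one $L^p$-viscosity solution with $u=g$ on $\p\Omega$.
\end{thm}

Finally, Theorems \ref{thm:remove} and \ref{thm:Sob} are false if \eqref{H} is dropped, or if $h$ is only required to belong to $L^\ell$ for some fixed $\ell<n$.

\begin{prop}\label{prop:example}
Let $n\ge4$ and $1\le\ell<n$. There are $0<\lambda\le\Lambda$ and $F=F(x,X)$ on $B_1\times S^n$ with the following properties. It satisfies \eqref{UE} with $\mu=0$, and $F(x,O)=0$. It is locally Lipschitz in $x\ne0$, uniformly in $X$. It satisfies \eqref{H} with $h\in L^\ell(B_1)\cap L^\infty_{loc}(B_1\setminus\{0\})$, and $F_0=\Pu^+$. The equation $F=0$ has two different solutions in $C(\ol B_1)$ with the same smooth boundary values.
\end{prop}

\section{Maximal and minimal solutions}

Throughout this section $F$ is admissible, and the equation is $F=0$. For bounded ingredients, extremal solutions were constructed from obstacle problems in \cite{JS}. We follow that idea, using (K5).

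\begin{prop}\label{prop:max}
Let $D\subset\Omega$ be a smooth domain and $g\in C(\p D)$. There is a solution $\ol u[g]\in C(\ol D)$, equal to $g$ on $\p D$, with the following property. If $D'\subset D$ is open and $w\in C(\ol{D'})$ is a subsolution in $D'$ with $w\le\ol u[g]$ on $\p D'$, then $w\le\ol u[g]$ in $D'$.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the set of subsolutions $w\in C(\ol D)$ with $w\le g$ on $\p D$. It contains $\zeta-C$ for large $C$, where $\Le^+[\zeta]=-h$ in a ball containing $\ol D$. It is closed under taking the maximum of two elements.

Given $w\in\mathcal W$, let $v$ solve \eqref{eq:obs} in $D$ with $f=0$, $\varphi=w$, $\psi$ a large constant $N$, and boundary value $g$. Then $v$ is a subsolution of $F=0$ in $\{v>w\}$. At a point where $v=w$, a test function touching $v$ from above also touches $w$. Hence $v$ is a subsolution in $D$, and (K1) bounds it independently of $N$. For large $N$ we get $v<N$, so $v$ is also a supersolution. Thus every $w\in\mathcal W$ lies below a solution with boundary value $g$.

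By (K1), (K4), and (K5) with large constant obstacles, these solutions form a compact subset of $C(\ol D)$. Let $\ol u[g]$ maximize $\int_Dv$ among them. For $w\in\mathcal W$, a solution above $\max\{w,\ol u[g]\}$ must equal $\ol u[g]$. Hence $w\le\ol u[g]$.

For general $D'$ and $\e>0$, the function equal to $\max\{w-\e,\ol u[g]\}$ in $D'$ and to $\ol u[g]$ elsewhere belongs to $\mathcal W$. Letting $\e\to0$ completes the proof.
\end{proof}

Applying this to $-F(x,-\xi,-X)$ gives a solution $\ul u[g]$ with the symmetric property. The maps $g\mapsto\ol u[g]$ and $g\mapsto\ul u[g]$ preserve order and commute with the addition of constants. They are therefore $1$-Lipschitz in the uniform norm.

We say that \emph{comparison holds in a ball} $B$ if $u-v$ attains its maximum on $\p B$ for every subsolution $u$ and supersolution $v$ in $C(\ol B)$.

\begin{lem}\label{lem:local}
(i) If $\ol u[g]=\ul u[g]$ in a ball $B$ for every Lipschitz $g$, then comparison holds in $B$.

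(ii) Suppose that, for every $f\in L^q(\Omega)$, each point of $D$ is the center of arbitrarily small balls in which comparison holds for $F-f$. Then $F$ has the comparison property in $D$.
\end{lem}

\begin{proof}
(i) By density, the equality holds for all continuous $g$. If $u\le v$ on $\p B$, then
$$u\le\ol u[u|_{\p B}]\le\ol u[v|_{\p B}]=\ul u[v|_{\p B}]\le v.$$
The general case follows by adding a constant to $v$.

(ii) Let $u$ and $v$ be a subsolution and a supersolution of $F=f$ in $D'$. If $\Le^-[\zeta]\ge0$, then $u-\zeta$ is again a subsolution. By Lemma \ref{lem:test}, $u-v$ is a subsolution of $\Le^-=0$, and (K1) applies.
\end{proof}

We call a solution $u$ \emph{maximal in} an open set $D$ if, for every ball $B\Subset D$ and every subsolution $w\in C(\ol B)$, the maximum of $w-u$ is attained on $\p B$. \emph{Minimal} solutions are defined symmetrically. Thus $\ol u[g]$ is maximal and $\ul u[g]$ is minimal. Where $F$ has the comparison property, every solution is both.

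The next lemma replaces the superposition principle.

\begin{lem}\label{lem:diff}
Let $u,v$ be solutions in $D$. Suppose that each point of $D$ has a neighborhood in which they are both maximal or both minimal. Then
$$
v-tu\in S((t-1)h;D)\quad\mbox{for every }t\ge1 .
$$
\end{lem}

\begin{proof}
The assertion is local, and by symmetry we may suppose that $u$ and $v$ are maximal in $D$. Let $B\Subset D$, and let $\zeta\in C(\ol B)\cap W^{2,q}_{loc}(B)$ satisfy $\Le^-[\zeta]\ge(t-1)h$.

The function $v-\zeta$ is a subsolution of $F=-(t-1)h$. By \eqref{H}, $(v-\zeta)/t$ is a subsolution of $F=0$. Since $u$ is maximal, $v-tu-\zeta$ attains its maximum on $\p B$.

Again by \eqref{H}, $tu$ is a subsolution of $F=(t-1)h$, so $tu-\zeta$ is a subsolution of $F=0$. Since $v$ is maximal, $tu-v-\zeta$ attains its maximum on $\p B$.

By Lemma \ref{lem:test}, both $v-tu$ and $tu-v$ are subsolutions of $\Le^-=(t-1)h$.
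\end{proof}

\section{Changing the operator on small balls}

Replacing $F$ by $R^2F(x_0+Rx,R^{-1}\xi,R^{-2}X)$ preserves admissibility. The new drift bound has $L^q$ norm at most $R^{1-n/q}\|\mu\|_{L^q}$. In Sections 4.1 and 4.2 we therefore assume
\begin{equation}\label{norm}
\|\mu\|_{L^q}\le1 ,
\end{equation}
and $c,C$ denote positive universal constants. We put
$$
\gamma:=\frac{1+\nu}2\in(1,\nu),\qquad\delta:=4^{-1/(\gamma-1)},
$$
so that $\delta^\gamma=\delta/4$.

\subsection{Local estimates}

\begin{lem}\label{lem:growth}
There is a universal $\rho_*\in(0,1)$ with the following property. Let $r<R\le\rho_*$, and let $w\in C(\ol B_R\setminus B_r)$ be a nonnegative supersolution of $\Le^+[w]=0$ in $B_R\setminus\ol B_r$. Then $I(\rho):=\min_{\p B_\rho}w$ satisfies
$$
I(\rho)\ge c\Big(\frac\rho R\Big)^\gamma I(R)\quad\mbox{for }\frac{2r}\delta\le\rho\le R .
$$
\end{lem}

\begin{proof}
Let $2r/\delta\le\rho\le R$ and $\chi(x):=I(\rho)(|x|/\rho-\delta/2)$. Then $\chi\le w$ on the boundary of the annulus $\{\delta\rho/2<|x|<\rho\}$. Since $\chi$ is convex, $\Le^+[\chi]\le\mu I(\rho)/\rho$. Hence (K1) gives $\chi-w\le C\rho^{\nu-1}I(\rho)$ in the annulus. Choose $\rho_*$ with $C\rho_*^{\nu-1}\le\delta/4$. Then
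$$
I(\rho')\ge\frac\delta4I(\rho)=\delta^\gamma I(\rho)\quad\mbox{for }\delta\rho\le\rho'\le\rho .
$$
Iterating this inequality from $\rho=R$ proves the lemma.
\end{proof}

The following lemma is the main step. It says that two solutions touching inside a small hole cannot separate much outside it.

\begin{lem}\label{lem:touch}
There is a universal $\kappa>0$ with the following property. Let $r<R\le\rho_*$ and $\|h\|_{L^q}\le1$. Let $u,v\in C(\ol B_R)\cap S(h;B_R)$ satisfy $u\le v$, $u(0)=v(0)=0$, and
$$
v-tu\in S((t-1)h;B_R\setminus\ol B_r)\quad\mbox{for every }t\ge1 .
$$
Then
\begin{equation}\label{touch}
\min_{\p B_R}(v-u)\le C\left\{\Big(\frac rR\Big)^\kappa\max_{\ol B_R}|u|+R^\nu\right\}.
\end{equation}
\end{lem}

\begin{proof}
Set $w:=v-u\ge0$, $I(\rho):=\min_{\p B_\rho}w$ and $M(\rho):=\max_{\ol B_\rho}|u|$. We first record three inequalities, valid for $r\le\rho\le R$:
\begin{align}
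\max_{\p B_\rho}(\pm u)&\ge cM(\rho/2)-C\rho^\nu,\label{a}\\
M(r)&\le C(r/\rho)^\alpha\,(M(\rho)+\rho^\nu),\label{b}\\
I(\rho)&\le M(\rho)+C\rho^\nu.\label{c}
\end{align}
For \eqref{a}, let $N:=\max_{\ol B_\rho}(\pm u)$. The Harnack inequality for $N\mp u$, which equals $N$ at the origin, gives $M(\rho/2)\le C(N+\rho^\nu)$. By (K1), $N\le\max_{\p B_\rho}(\pm u)+C\rho^\nu$. Inequality \eqref{b} is the H\"older estimate. Finally, (K1) and $v(0)=0$ give $\min_{\p B_\rho}v\le C\rho^\nu$, which implies \eqref{c}.

Since annuli are connected for $n\ge2$, a chain of Harnack inequalities shows that every nonnegative $z\in S(k;B_\rho\setminus\ol B_{\rho/8})$ satisfies
\begin{equation}\label{d}
\max_{\p B_{\rho/2}}z\le C\Big(\min_{\p B_{\rho/4}}z+\rho^\nu\|k\|_{L^q}\Big).
\end{equation}

Let $K\ge2/\delta$ be a large universal constant, chosen below. If $R<4Kr$, then \eqref{touch} follows from \eqref{c}. Otherwise, put $\rho_j:=4^{-j}R$, and let $J\ge1$ be the largest integer with $\rho_J\ge Kr$.

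\medskip
\ul{Case 1: $M(\rho_j)<K\rho_j^\nu$ for some $0\le j\le J$.}
By \eqref{c}, $I(\rho_j)\le C\rho_j^\nu$. Since $\gamma<\nu$, Lemma \ref{lem:growth} yields
$$I(R)\le C(R/\rho_j)^\gamma\rho_j^\nu\le CR^\nu.$$

\ul{Case 2: $M(\rho_j)\ge K\rho_j^\nu$ for all $0\le j\le J$.}
We claim that there are universal $c_0,C_0>0$ such that, for $\tau\ge0$ and $0\le j<J$,
\begin{equation}\label{step}
w\ge\tau u\mbox{ on }\p B_{\rho_j}\quad\Longrightarrow\quad
\tau\le C_0\ \mbox{ and }\ w\ge(1+c_0)\tau u\mbox{ on }\p B_{\rho_{j+1}} .
\end{equation}

Write $\rho:=\rho_j$, $M':=M(\rho/4)>0$ and
$$
z:=w-\tau u=v-(1+\tau)u\in S(\tau h;B_\rho\setminus\ol B_r).
$$
We have $z\ge0$ on $\p B_\rho$ and $z\ge-\tau M(r)$ on $\p B_r$. Hence (K1) gives
\begin{equation}\label{lower}
z\ge-\tau e\quad\mbox{in }\ol B_\rho\setminus B_r,\qquad\mbox{where }e:=M(r)+C\rho^\nu .
\end{equation}
By \eqref{b} at the radius $\rho/4\ge Kr$ and by the assumption of Case 2,
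\begin{equation}\label{small}
e+\rho^\nu\le CK^{-\alpha}M',
\end{equation}
where $C$ does not depend on $K$.

By \eqref{a}, \eqref{small} and a large choice of $K$, there are $y_\pm\in\p B_{\rho/2}$ with $\pm u(y_\pm)\ge cM'$. Since $w\ge0$, we have $z(y_-)\ge c\tau M'$. We apply \eqref{d} to $z+\tau e$ and use \eqref{small}. For large $K$, we obtain
$$
z\ge c_0\tau M'\ge c_0\tau u\quad\mbox{on }\p B_{\rho/4}.
$$
This is the second conclusion of \eqref{step}.

Next, \eqref{lower} and \eqref{small} give $w(y_+)\ge\tau(u(y_+)-e)\ge c\tau M'$ for large $K$. We now fix $K$. Applying \eqref{d} to $w$, with $k=0$, gives $I(\rho/4)\ge c\tau M'$. On the other hand, $I(\rho/4)\le CM'$ by \eqref{c} and \eqref{small}. Hence $\tau\le C_0$, and \eqref{step} is proved.

The hypothesis of \eqref{step} holds for $j=0$ with $\tau=I(R)/M(R)$. By induction,
$$
(1+c_0)^{J-1}\frac{I(R)}{M(R)}\le C_0 .
$$
Since $4^{J+1}>R/(Kr)$, this gives \eqref{touch} with $4^\kappa=1+c_0$.
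\end{proof}

\subsection{Global estimates}

\begin{prop}\label{prop:one}
There is a universal $\eta\in(0,1)$ with the following property. Let $u,v\in C(\ol B_1)\cap S(h;B_1)$ have the same Lipschitz boundary value $g$. Suppose that, for some $x_0\in\R^n$ and $r>0$,
$$
v-tu,\ \ u-tv\ \in S((t-1)h;B_1\setminus\ol B_r(x_0))\quad\mbox{for every }t\ge1 .
$$
Then
$$
\max_{\ol B_1}|u-v|\le Cr^\eta\left(\|g\|_{C^{0,1}(\p B_1)}+\|h\|_{L^q}\right).
$$
\end{prop}

\begin{proof}
Dividing $u,v,h$ by a constant, we may assume $\|g\|_{C^{0,1}}+\|h\|_{L^q}\le1$. By (K3), $u$ and $v$ are then universally bounded in $C^\alpha(\ol B_1)$. Put
$$R:=r^{\kappa/(\kappa+\nu)},\qquad\mbox{so that }(r/R)^\kappa=R^\nu.$$
We may assume that $r$ is so small that $R\ge4r/\delta$. By symmetry, we may also assume
$$T:=\max|u-v|=\max(u-v)>0.$$

By (K1) outside $\ol B_r(x_0)$, this maximum is attained at a point of $B_1\cap\ol B_r(x_0)$. We move this point to the origin and call the translated unit ball $D$. The exceptional ball now lies in $\ol B_{2r}$. Set
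$$d:=\dist(0,\p D),\qquad R_1:=\rho_*d/2.$$
Since $u=v$ on $\p D$, we have $T\le Cd^\alpha$. If $R_1\le R$, this gives $T\le CR^\alpha$.

Suppose that $R<R_1$. The function $w:=v-u+T$ is nonnegative, vanishes at the origin, and equals $T$ on $\p D$. Let $\tilde w:=\min\{w,T\}$ in $D$ and $\tilde w:=T$ outside $D$. Then $\tilde w$ is a supersolution of $\Le^+=0$ in $\R^n\setminus\ol B_{2r}$. Indeed, where $\tilde w=T$, a test function touching $\tilde w$ from below also touches the constant $T$.

The set $B_{2d}\setminus D$ contains a ball of radius $d/2$, on which $\tilde w=T$. Moreover, $d/R_1$ is universal and $2r\le R_1/8$. A chain of weak Harnack inequalities of universal length therefore gives $\min_{\p B_{R_1}}w\ge cT$. By Lemma \ref{lem:growth},
$$
\min_{\p B_R}w\ge cR^\gamma T .
$$
Lemma \ref{lem:touch}, applied to $u-u(0)$ and $v+T-u(0)$ with inner radius $2r$, gives
$$
\min_{\p B_R}w\le C\{(r/R)^\kappa+R^\nu\}=2CR^\nu .
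$$
Hence $T\le CR^{\nu-\gamma}$. In both cases, the assertion holds with
$$
\eta:=\frac\kappa{\kappa+\nu}\min\{\alpha,\nu-\gamma\}.\qedhere
$$
\end{proof}

We indicate the operator by a subscript on its extremal solutions.

\begin{thm}\label{thm:content}
Let $F$ and $G$ be admissible in $B_1$ with the same $\mu$ and $h$, and assume \eqref{norm}. Suppose that $F(x,\cdot,\cdot)=G(x,\cdot,\cdot)$ for a.e.\ $x$ outside a countable union of balls of radii $r_i$. Then, for Lipschitz $g$,
$$
\max_{\ol B_1}\big|\ol u_F[g]-\ol u_G[g]\big|+\max_{\ol B_1}\big|\ul u_F[g]-\ul u_G[g]\big|
\le C\left(\|g\|_{C^{0,1}}+\|h\|_{L^q}\right)\sum_ir_i^\eta .
$$
\end{thm}

\begin{proof}
Let $F_j$, $j\ge1$, equal $G$ on the first $j$ balls and $F$ elsewhere. Put $u_j:=\ol u_{F_j}[g]$ and $u_0:=\ol u_F[g]$. Outside the closure of the $j$-th ball, $u_{j-1}$ and $u_j$ are maximal solutions of the same equation. By Lemma \ref{lem:diff} and Proposition \ref{prop:one},
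$$
|u_j-u_{j-1}|\le C(\|g\|_{C^{0,1}}+\|h\|_{L^q})\,r_j^\eta .
$$
We may assume $\sum r_i^\eta<\infty$. Then $u_j$ converges uniformly. By (K4), its limit solves $G=0$, and so lies below $\ol u_G[g]$. This bounds $\ol u_F[g]-\ol u_G[g]$ from above. Exchanging $F$ and $G$ gives the lower bound. Minimal solutions are treated in the same way.
\end{proof}

\subsection{Removable sets}

To prove Theorem \ref{thm:remove}, we pass from the maximal solution to the minimal one, one ball at a time. The intermediate solutions are obtained by Schwarz's alternating method.

\begin{proof}[Proof of Theorem \ref{thm:remove}]
Since $\mathcal H^1(E)=0$, almost every sphere with a given center misses $E$. We absorb $f\in L^q$ into $F$ and rescale. By Lemma \ref{lem:local}, it suffices to prove $\ol u[g]=\ul u[g]$ in $B_1$ for Lipschitz $g$, assuming $B_1\Subset\Omega$, $E\cap\p B_1=\emptyset$ and \eqref{norm}. We may suppose that the compact set $E\cap B_1$ is not empty.

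Given $\e>0$, cover $E\cap B_1$ by finitely many open balls that meet it and whose radii satisfy $\sum r_i^\eta<\e$. Two balls with intersecting closures can be replaced by one of radius at most the sum of their radii. As $\eta<1$, this does not increase $\sum r_i^\eta$. We thus obtain a cover by balls $D_1,\dots,D_N$ with disjoint closures, and $D_i\Subset B_1$ if $\e$ is small. Choose concentric closed balls $K_i\subset D_i$ whose interiors still cover $E\cap B_1$. Put
$$
U_j:=D_1\cup\dots\cup D_j,\qquad V_j:=B_1\setminus(K_1\cup\dots\cup K_j),\qquad \Gamma_j:=\p V_j\setminus\p B_1 .
$$

We construct a solution $u_j\in C(\ol B_1)$ with boundary value $g$ that is minimal in $U_j$ and maximal in $V_j$. For $j=0$, take $u_0:=\ol u[g]$. For $j\ge1$ and $\phi\in C(\Gamma_j)$, let $W^+[\phi]$ be the maximal solution in $V_j$ with data $g$ on $\p B_1$ and $\phi$ on $\Gamma_j$. Let $W^-[\phi]$ be the minimal solution, in each ball of $U_j$, with data $W^+[\phi]$ on $\p U_j$. The map
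$$\mathcal T\phi:=W^-[\phi]\big|_{\Gamma_j}$$
preserves order and is $1$-Lipschitz.

Proposition \ref{prop:max} and its counterpart for $\ul u$ give $\mathcal T\ol u[g]\le\ol u[g]$ and $\mathcal T\ul u[g]\ge\ul u[g]$ on $\Gamma_j$. So the iterates $\mathcal T^k\ol u[g]$ decrease and stay above $\ul u[g]$. They are equi-continuous by the interior H\"older estimate in $U_j$. Hence they converge uniformly to a fixed point $\phi$.

The solutions $W^+[\phi]$ and $W^-[\phi]$ agree on the boundary of each annulus $D_i\setminus K_i$, $i\le j$. These annuli are compactly contained in $\Omega\setminus E$, so the two solutions agree on them by hypothesis. Together they define $u_j$.

The functions $u_{j-1}$ and $u_j$ are both minimal in $U_{j-1}$ and both maximal in $V_j$. These two sets cover $B_1\setminus K_j$. Lemma \ref{lem:diff} and Proposition \ref{prop:one} give $|u_j-u_{j-1}|\le C'r_j^\eta$, where $C'$ does not depend on the cover.

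Finally, $u_N$ is minimal in $U_N$, and also in $V_N\subset\Omega\setminus E$. By Lemma \ref{lem:diff} with $t=1$ and (K1), $u_N=\ul u[g]$. Therefore $\ol u[g]-\ul u[g]\le C'\e$, and $\e$ is arbitrary.
\end{proof}

\section{Sobolev coefficients}

We first prove comparison for continuous principal parts having half a derivative in $L^{2n}$. We then reduce Theorem \ref{thm:Sob} to this case by changing $F$ on small balls.

\subsection{Continuous principal parts}

For an admissible operator in $B_1$, set
$$
\omega_r(x):=\sup\{\theta(x,y)\ |\ y\in B_1,\ |x-y|\le r\}.
$$

\begin{prop}\label{prop:half}
Let $F$ be admissible in $B_1$, and assume
\begin{equation}\label{half}
\lim_{r\to0}\Big(\sup_{B_1}\omega_r+r^{-1/2}\|\omega_r\|_{L^{2n}(B_1)}\Big)=0 .
\end{equation}
Then comparison for $F=0$ holds in every ball $B\subset B_1$.
\end{prop}

\begin{proof}
We first note that solutions are $C^1$ when $h$ is bounded. We use the interior $C^{1,\alpha}$ theorem \cite[Theorem 1.1 and Remark 1.3]{No}. For operators $G$ satisfying \eqref{UE} and $G(x,0,O)=0$, and right hand sides in $L^q$, it applies when
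$$\sup_X\frac{|G(x,0,X)-G(y,0,X)|}{1+\|X\|}$$
is sufficiently small for nearby $x,y$. The function $u/M$ solves such an equation with
$$G(x,\xi,X)=M^{-1}\{F(x,M\xi,MX)-F(x,0,O)\}.$$
For this $G$, the above quantity is at most $\theta(x,y)+4M^{-1}\sup h$, and it suffices to take $M$ large.

In Steps 1 and 2, $u$ and $v$ are solutions in $B$, $B'\Subset B$ is a concentric ball of radius $\rho$, and $L\ge1$ bounds $|Du|$ and $|Dv|$ on $\ol{B'}$. We show that
\begin{equation}\label{goal}
\max_{\ol{B'}}(u-v)=\max_{\p B'}(u-v).
\end{equation}
Letting $B'$ increase to $B$ then gives uniqueness in $B$, and Lemma \ref{lem:local}(i) gives comparison.

\medskip
\ul{Step 1: $\mu,h\le N$ for a constant $N$.}
Put $C_1:=N(L+1)$. By \eqref{F0} and the continuity of $F_0$,
$$
F_0(x,D^2u)\le C_1,\qquad F_0(x,D^2v)\ge-C_1\quad\mbox{in }B'
$$
in the $C$-viscosity sense, that is, with $C^2$ test functions. We claim that $w:=u-v$ satisfies
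\begin{equation}\label{wsub}
\Pu^-(D^2w)\le2C_1\quad\mbox{in }B'
\end{equation}
in the same sense.

Otherwise, there are a ball $B''\Subset B'$ and a quadratic polynomial $P$ with $\Pu^-(D^2P)>2C_1$, such that $w-P$ has a strict maximum over $\ol{B''}$ at its center. For small $\e>0$, the function $\omega_{2L\e}$ is continuous on $\ol{B'}$. Choose a smooth $k_\e$ with
$$
0\le k_\e-\frac{3}{2\lambda\e}\,\omega_{2L\e}^2\le\e\quad\mbox{on }\ol{B'} .
$$
By \eqref{half}, $\|k_\e\|_{L^n(B')}\to0$. Let $\zeta_\e\in C^2(B')\cap C(\ol{B'})$ solve $\Pu^+(D^2\zeta_\e)=-k_\e$ with zero boundary values \cite{CC}. By the classical ABP estimate, $\zeta_\e\to0$ uniformly.

Let $(x,y)$ maximize
$$
(u-P+\zeta_\e)(x)-v(y)-\frac{|x-y|^2}{2\e}
$$
over $\ol{B''}\times\ol{B''}$. Comparing with the point $(x,x)$ gives $|x-y|\le2L\e$. Hence $x,y\in B''$ for small $\e$. The theorem on sums \cite[Theorem 3.2]{CIL} gives $X,Y\in S^n$ such that
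$$
F_0(x,X)<-C_1-k_\e(x),\qquad F_0(y,Y)\ge-C_1,
$$
$$
-\frac3\e\begin{pmatrix}I&O\\O&I\end{pmatrix}\le\begin{pmatrix}X&O\\O&-Y\end{pmatrix}\le\frac3\e\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
$$
In particular, $X\le Y$ and $\|X\|\le3/\e$. As in \cite{IL}, we test the upper bound with $((1+t)e,e)$, where $|e|=1$ and $t\in\R$. This gives
$$2t\langle Xe,e\rangle\le\|Y-X\|+6t^2/\e,$$
and so $\|X\|^2\le6\|Y-X\|/\e$. Consequently,
$$
k_\e(x)<F_0(y,Y)-F_0(x,X)\le\theta(x,y)\|X\|-\lambda\|Y-X\|\le\frac{3\theta(x,y)^2}{2\lambda\e}\le k_\e(x).
$$
This contradiction proves \eqref{wsub}.

Suppose now that \eqref{goal} fails. Put $a:=(N+1)/\lambda$, so that $\Le^+[e^{ax_1}]\le-ae^{-a}$ in $B_1$. Fix $\tau>0$ so small that $z:=w+\tau e^{ax_1}$ has its maximum over $\ol{B'}$ only at interior points. The function $z$ also satisfies \eqref{wsub}.

For small $\e>0$, we apply the ABP estimate with the contact set \cite[Theorem 3.2]{CC} to $\max z-\e-z$. It shows that, on a subset of $B'$ of positive measure, $z$ is touched from above by affine functions of slope at most $\e/\rho$. Since $\mu$ is bounded, $u$ and $v$ are twice differentiable and satisfy $F=0$ at almost every point \cite[Theorem 3.6]{CCKS}. At such a point of the contact set, $\Le^-[w]\le0$, $D^2z\le O$ and $|Dz|\le\e/\rho$. Hence
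$$
-N\e/\rho\le\Le^-[z]\le\Le^-[w]+\tau\Le^+[e^{ax_1}]\le-\tau ae^{-a},
$$
which is impossible for small $\e$.

\medskip
\ul{Step 2: $h$ is bounded.}
Let $F^N(x,\xi,X)$ equal $F(x,\xi,X)$ where $\mu(x)\le N$, and $F(x,0,X)$ elsewhere. This operator has the same principal part and is covered by Step 1. Test functions are $C^1$, so their gradients are bounded by $L+1$ near touching points. Hence, in $B'$, $u$ is a subsolution of $F^N=k_N$ and $v$ is a supersolution of $F^N=-k_N$, where
$$k_N:=(L+1)\mu\mathbf 1_{\{\mu>N\}}\to0\quad\mbox{in }L^q.$$
Lemma \ref{lem:error}, Step 1 and the limit $N\to\infty$ give \eqref{goal}.

\medskip
\ul{Step 3: the general case.}
Let $F^N$ equal $F$ where $h\le N$, and $F_\infty$ elsewhere. This operator has the same principal part and is covered by Step 2. Since $|F^N-F|\le h\mathbf 1_{\{h>N\}}\to0$ in $L^q$, Lemma \ref{lem:error} transfers comparison in $B$ from $F^N$ to $F$.
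\end{proof}

\subsection{Truncation of the coefficients}

The next construction is a variant of the Lipschitz truncation of Acerbi--Fusco \cite{AF}. It uses only averages, so that ellipticity is preserved.

\begin{lem}\label{lem:trunc}
Let $F$ be admissible in $B_2$. Assume \eqref{sm}, and that the integral in \eqref{Gag} is finite for $\Omega'=B_2$. For every $\e>0$, there is an admissible operator $G$ in $B_1$, with the same $\mu$ and $h$, which satisfies \eqref{half} and agrees with $F$ a.e.\ outside a countable union of balls with $\sum r_i^\eta\le\e$.
\end{lem}

\begin{proof}
By \eqref{sm}, we can fix $\sigma>0$ such that
\begin{equation}\label{sigma}
\sigma m<\eta-(n-sm),\qquad\sigma(2n-m)>n-sm .
\end{equation}
We regard $A(x):=F_0(x,\cdot)$ as a continuous function on $\{\|X\|\le1\}$, with the uniform norm. Thus $\|A(x)-A(y)\|=\theta(x,y)$. Let $A_r$ be the convolution of $A$ in $x$ with a standard nonnegative mollifier supported in $B_r$.

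Let $\mathcal D_j$ be the family of half-open dyadic cubes of side $2^{-j}$ that meet $B_1$. We consider $j\ge j_0$, where $j_0$ is so large that the concentric triples $3Q$ lie in $B_2$. Put
$$
a(Q):=\left(\frac1{|3Q|^2}\int_{3Q}\int_{3Q}\theta(x,y)^m\,dx\,dy\right)^{1/m}.
$$
In this proof, $C$ may depend on $F$. By \eqref{Gag},
\begin{equation}\label{sum}
\sum_{Q\in\mathcal D_j}a(Q)^m\le C2^{j(n-sm)} .
\end{equation}
The derivatives of the mollifier in $x$ and in $r$ have mean zero. Hence
\begin{equation}\label{grad}
\|\nabla_{x,r}A_r(x)\|\le C2^ja(Q)\quad\mbox{if }x\in Q\in\mathcal D_j\mbox{ and }2^{-j-1}\le r<2^{-j}.
\end{equation}

Fix $J\ge j_0+2$. We call $Q\in\mathcal D_j$ \emph{bad} if $j\ge J$ and $a(Q)>2^{-j\sigma}$. Write $l(Q)$ for the side of $Q$. By \eqref{sum} and \eqref{sigma},
\begin{equation}\label{bad}
\sum_{Q\ \rm bad}l(Q)^\eta\le C\sum_{j\ge J}2^{j(n-sm+\sigma m-\eta)}\to0\quad\mbox{as }J\to\infty.
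\end{equation}
Let $a'(Q):=0$ for bad cubes and $a'(Q):=a(Q)$ for the others, and set
$$
\beta_j:=\Big(\sum_{Q\in\mathcal D_j}a'(Q)^{2n}\Big)^{1/(2n)} .
$$
For $j\ge J$, we have $\beta_j^{2n}\le C2^{j(n-sm)-j\sigma(2n-m)}$. By \eqref{sigma}, $\sum_j\beta_j<\infty$.

Define
$$
d(x):=\sup_{Q\ \rm bad}\big(l(Q)-\dist(x,Q)\big)^+ ,
$$
with $d:=0$ if there are no bad cubes. This function is $1$-Lipschitz, is at most $2^{-J}$, and vanishes outside the triples of the bad cubes. If $x\in Q\in\mathcal D_j$ and $d(x)<2^{-j}$, then $Q$ is not bad. Hence \eqref{grad} holds with $a'$ in place of $a$ whenever $r\ge d(x)$.

Where $d(x)=0$, it follows from $\sum\beta_j<\infty$ that $A_0(x):=\lim_{r\to0}A_r(x)$ exists. By Lebesgue's differentiation theorem, it equals $A(x)$ for almost every such $x$. We put
$$
\tilde A(x):=A_{d(x)}(x)\quad\mbox{for }x\in B_1,
$$
extended to $S^n$ by homogeneity. As a limit of averages, $\tilde A(x)$ is uniformly elliptic with constants $\lambda,\Lambda$. Let $G(x,\xi,X):=F(x,\xi,X)$ where $d(x)=0$ and $\tilde A(x)=A(x)$, and let $G(x,\xi,X):=\tilde A(x)(X)$ elsewhere. Then $G$ is admissible with principal part $\tilde A$. By \eqref{bad}, it agrees with $F$ as required if $J$ is large.

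It remains to check \eqref{half} for $G$. Let $k\ge J$ and $x,y\in B_1$ with $|x-y|\le2^{-k}$, and put $t:=d(x)+2^{-k}$. Consider the polygonal path
$$
(x,d(x))\to(x,t)\to(y,t)\to(y,d(y)).
$$
It stays in $\{(z,r)\ |\ d(z)\le r<2^{-j_0}\}$. Its part in the layer $2^{-j-1}\le r<2^{-j}$ has length at most $C\min\{2^{-j},2^{-k}\}$. Integrating \eqref{grad} along the path, we find that the function $\omega$ associated with $G$ satisfies
$$
\omega_{2^{-k}}(x)\le C\sum_{j\ge j_0}\min\{1,2^{j-k}\}\,a_{j,k}(x),
$$
where
$$
a_{j,k}(x):=\max\{a'(Q)\ |\ Q\in\mathcal D_j,\ \dist(x,Q)\le2^{-k}\}.
$$
We have $a_{j,k}\le\beta_j$ and $\|a_{j,k}\|_{L^{2n}(B_1)}\le C\beta_j\max\{2^{-j},2^{-k}\}^{1/2}$. Therefore
$$
\sup_{B_1}\omega_{2^{-k}}+2^{k/2}\|\omega_{2^{-k}}\|_{L^{2n}(B_1)}\le C\sum_{j\ge j_0}\min\{1,2^{(j-k)/2}\}\,\beta_j .
$$
The right hand side tends to $0$ as $k\to\infty$, by dominated convergence. Since $\omega_r$ is nondecreasing in $r$, \eqref{half} follows.
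\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sob}]
Subtracting $f\in L^q$ from $F$ does not change the principal part. By Lemma \ref{lem:local} and rescaling, it is enough to prove $\ol u_F[g]=\ul u_F[g]$ in $B_1$ for Lipschitz $g$, assuming $B_2\Subset\Omega$ and \eqref{norm}. Given $\e>0$, let $G$ be as in Lemma \ref{lem:trunc}. By Proposition \ref{prop:half}, $\ol u_G[g]=\ul u_G[g]$. Theorem \ref{thm:content} then yields
$$
0\le\ol u_F[g]-\ul u_F[g]\le C\left(\|g\|_{C^{0,1}}+\|h\|_{L^q}\right)\e .
$$
We conclude by letting $\e\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Isaacs}]
We may assume $m\le n$. Then $n-m<\frac\eta2\le\eta(1-\frac m{2n})$, so \eqref{sm} holds for $s$ close to $1$. The principal part is $\inf_a\sup_b\{-\mathrm{Tr}(A^{ab}X)\}$. Hence, for each small $z$ and a.e.\ $x\in\Omega'$,
$$
\theta(x,x+z)\le C|z|\int_0^1\Phi(x+tz)\,dt .
$$
This gives $\int_{\Omega'}\theta(x,x+z)^m\,dx\le C|z|^m$. Since $\theta$ is bounded and $s<1$, \eqref{Gag} follows.
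\end{proof}

\section{Obstacle problems and an example}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
Let $T$ be the right hand side of \eqref{obsEst}, and suppose that the open set $D:=\{x\in\Omega\ |\ u(x)>v(x)+T\}$ is not empty. By (K5), $u\le\psi_1$ and $v\ge\varphi_2$. Hence
$$
u>\varphi_2+T\ge\varphi_1,\qquad v<\psi_1-T\le\psi_2\quad\mbox{in }D .
$$
Thus $u$ and $v$ are an $L^p$-viscosity subsolution and supersolution of $F=f$ in $D$.

Choose bounded $f_j\to f$ in $L^p$. Lemma \ref{lem:error} with $k=|f-f_j|$ gives $\zeta_j\to0$ uniformly such that $u+\zeta_j$ and $v-\zeta_j$ are a subsolution and a supersolution of $F=f_j$. We apply the comparison property in $D'\Subset D$, let $j\to\infty$, and then let $D'$ exhaust $D$. This gives $u-v\le\max_{\p D}(u-v)=T$ in $D$, a contradiction.

Uniqueness follows from \eqref{obsEst}, and existence from (K5).
\end{proof}

The example is built from sign-changing homogeneous functions of degree less than one with indefinite Hessian, of the kind used by Safonov \cite{Sa87}.

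\begin{proof}[Proof of Proposition \ref{prop:example}]
Choose $\tau\in(0,1)$ with $(2-\tau)\ell<n$. Write $x=(y,z)\in\R^2\times\R^{n-2}$, and for $x\ne0$ set
$$
Y(x):=\frac{|y|^2-|z|^2}{|x|^2}\in[-1,1],\qquad u(x):=|x|^\tau Y(x),\qquad v(x):=u(x)+\tfrac12|x|^\tau ,
$$
with $u(0)=v(0)=0$. Take unit vectors $e\in\R^2\times\{0\}$ and $e'\in\{0\}\times\R^{n-2}$ orthogonal to $x$. Then
\begin{align*}
\p_{ee}u&=(2-(2-\tau)Y)|x|^{\tau-2}\ge\tau|x|^{\tau-2},\\
\p_{e'e'}u&=(-2-(2-\tau)Y)|x|^{\tau-2}\le-\tau|x|^{\tau-2}.
\end{align*}
The Hessian of $|x|^\tau$ has the tangential eigenvalue $\tau|x|^{\tau-2}$ and the radial eigenvalue $-\tau(1-\tau)|x|^{\tau-2}$.

Put $Z_0:=O$, $Z_1:=D^2u$ and $Z_2:=D^2v$. It follows that each difference $Z_i-Z_j$, $i\ne j$, has norm at most $C|x|^{\tau-2}$ and an eigenvalue at most $-c|x|^{\tau-2}$. For $\lambda=1$ and large $\Lambda$, we therefore have $\Pu^+(Z_i-Z_j)>0$ for $i\ne j$. Define
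$$
F(x,X):=\min_{i=0,1,2}\Pu^+(X-Z_i(x))\quad\mbox{for }x\ne0,\qquad F(0,X):=\Pu^+(X).
$$
This operator satisfies \eqref{UE} with $\mu=0$ and is locally Lipschitz in $x\ne0$. It satisfies \eqref{H} with $h=C|x|^{\tau-2}\in L^\ell(B_1)$, and $F_0=\Pu^+$. By construction, $F(x,Z_i(x))=0$ for $i=0,1,2$.

Thus $F(x,O)=0$, and $u$ and $v$ are classical solutions away from the origin. Each of them equals a positive multiple of $|x|^\tau$ on one ray and a negative multiple on another. Since $\tau<1$, no $C^1$ function touches them at the origin from either side. As $W^{2,q}_{loc}\subset C^1$, they are solutions in $B_1$. The solutions $u$ and $v-\frac12$ agree on $\p B_1$ and differ at the origin.
\end{proof}

These two functions also solve \eqref{eq:obs} with $f=0$, $\varphi\equiv-3$ and $\psi\equiv3$. So under the hypotheses of \cite{KT} alone, solutions of the bilateral obstacle problem need not be unique even when $F$ is discontinuous at only one point.

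\end{document}
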